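\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\reg}{\operatorname{reg}}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definitionA}{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Regularity of surfaces in biprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
We prove a Castelnuovo bound for the multigraded regularity of surfaces. If $X\subseteq\P^a\times\P^b$ is a smooth surface of multidegree $(d_0,d_1,d_2)$ with finite birational projections, its ideal sheaf is $(d_1+\rho-1,d_0)$-regular, where $\rho=\max\{1,\lfloor d_1/d_0\rfloor\}$. For $a=2$ we allow arbitrary isolated singularities and need only the first projection to be finite. In that form the bound is optimal whenever $d_0$ divides $d_1$. We also give a bound, linear in the multidegree, for smooth subvarieties of any dimension.
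\end{abstract}
\maketitle

\section*{Introduction}

Castelnuovo's problem asks in which degrees the hypersurfaces of $\P^r$ cut out a complete linear series on a given subvariety. In modern terms one wants to bound the regularity of its ideal sheaf by its degree. Gruson, Lazarsfeld and Peskine \cite{GLP} found the optimal answer for curves, and Lazarsfeld \cite{L} found it for smooth surfaces. Weaker bounds for smooth varieties of larger dimension are given in \cite{BM}, \cite{BEL} and \cite{K}. Without some condition on the singularities there is no polynomial bound \cite{MP}.

On a product of projective spaces the problem is posed using the following notion of Maclagan and Smith \cite{MS}.

\begin{definitionA}
A coherent sheaf $\mathcal F$ on $\P^a\times\P^b$ is \emph{$(k,l)$-regular} if
\[
H^{u+v}(\mathcal F(k-u,l-v))=0\quad\text{for all }(u,v)\in\mathbb N^2\setminus\{(0,0)\}.
\]
For a subvariety $X$, let $\reg(X)$ be the set of pairs at which $\cI_X$ is regular.
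\end{definitionA}

Let $X\subseteq\P^a\times\P^b$ have dimension $n$, and let $L_1,L_2$ be the restrictions of $\cO(1,0),\cO(0,1)$. The degree is now replaced by the \emph{multidegree}
\[
d_i=L_1^{n-i}\cdot L_2^{i},\qquad 0\le i\le n.
\]
Lozovanu \cite{Lo} proved that $(d_1-b+1,d_0-a+1)\in\reg(X)$ when $a,b\ge2$ and $X$ is a smooth curve with nondegenerate birational projections. Cobb \cite{Co} treated integral curves in arbitrary products. In higher dimension, the bounds of Lozovanu and Smith \cite{LS} are in terms of defining equations. Our main result is a bound for surfaces in terms of the multidegree.

\begin{theoremA}
Let $X\subseteq\P^a\times\P^b$ be a surface whose first projection is finite and whose second projection is not constant. Assume that either
\begin{enumerate}
\item[(i)] $a=2$ and $X$ has at most finitely many singular points, or
\item[(ii)] $X$ is smooth and its second projection is finite and birational onto its image.
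\end{enumerate}
Then $H^0(\cO_{\P^a\times\P^b}(k,l))\to H^0(\cO_X(k,l))$ is surjective whenever
\[
k>d_1+\frac{d_1}{d_0}-3\qquad\text{and}\qquad l\ge d_0-1 .
\]
Moreover $\cI_X$ is $(d_1+\rho-1,\,d_0)$-regular, where $\rho=\max\{1,\lfloor d_1/d_0\rfloor\}$.
\end{theoremA}

The singular points in (i) need not be normal or Cohen--Macaulay. For all positive integers $d_0$ and $\rho$ we construct a surface as in (i) with $d_1=\rho d_0$ and
\[
\reg(X)=(d_1+\rho-1,\,d_0)+\mathbb N^2 .
\]
So for these multidegrees no further point can be added to the region given by the theorem. The term $d_1/d_0$ has no counterpart for curves. Lozovanu's theorem would suggest the bound $(d_1,d_0)$, but that bound fails even for smooth surfaces with finite birational projections.

In arbitrary dimension we have a coarser statement, with no assumption on the projections.

\begin{theoremB}
Let $X\subseteq\P^a\times\P^b$ be a smooth variety of dimension $n\ge1$ and put $D=d_0+\dots+d_n$. Then $\cI_X$ is $(m,m)$-regular for $m=(n+2)(D+n-1)$.
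\end{theoremB}

The proofs in \cite{L} and \cite{Lo} project $X$ onto a hypersurface and need the fibers to be short. In Theorem A the map to $\P^2$ may be prescribed, and then its fibers and its ramification are not under our control. We pass instead to its Galois closure, over which $X$ becomes a union of $d_0$ graphs, and take the tensor product of the Koszul resolutions of these graphs. The product of their ideals is too small along the ramification curve. The main point is that tensoring with the relative dualizing sheaf repairs this. The same twist makes a vanishing theorem available for every term of the complex.

The use of complexes that are exact only off a curve comes from \cite{GLP}. The product of the ideals of the graphs is suggested by the results on products and intersections of linear ideals in \cite{CH} and \cite{DS}. Theorem B is Mumford's double point argument \cite{BM}, carried out on the bihomogeneous cone.

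We do not obtain a sharp bound in dimension three or more. Nor do we obtain an improvement in terms of $a$ and $b$ for nondegenerate surfaces, such as \cite{Lo} has for curves.

Section 1 provides the projection that reduces case (ii) to case (i). The complex is constructed in \S2, and Theorems A and B are proved in \S3 and \S4. The examples are in \S5.

\section{Definitions and notations}

\noindent(0.1). The ground field is $\mathbb C$. Varieties, and in particular surfaces, are reduced and irreducible. We write $p_1,p_2$ for the projections of $\P^a\times\P^b$, and $V=H^0(\cO_{\P^b}(1))$.

\smallskip
\noindent(0.2). A $(k,l)$-regular sheaf is $(k',l')$-regular for all $k'\ge k$ and $l'\ge l$ \cite[Theorem 1.4]{MS}. The structure sheaf of $\P^a\times\P^b$ is $(0,0)$-regular.

\smallskip
\noindent(0.3). A normal projective surface $W$ is Cohen--Macaulay, so Serre duality holds with its canonical sheaf $\omega_W$. If $A$ is an ample line bundle on $W$, then $H^1(A^{-1})=0$ by Mumford's theorem \cite{M}. Thus $H^i(\omega_W\otimes A)=0$ for $i>0$.

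\smallskip
\noindent(0.4). A linear space $\Lambda\subseteq\P^a$ of codimension three defines a projection $\pi_\Lambda:\P^a\dashrightarrow\P^2$. We call it a \emph{good projection} for the surface $X$ if $\Lambda$ misses $p_1(X)$ and $\pi_\Lambda\times\mathrm{id}$ embeds $X$ in $\P^2\times\P^b$.

\section{Existence of good projections}

\begin{lemma}\label{good}
In case (ii) of Theorem A, a general $\Lambda$ defines a good projection.
\end{lemma}

\begin{proof}
Consider the subschemes of length two of $X$ that lie in a fiber of $p_2$. They are supported on the set where $X\to p_2(X)$ is not an isomorphism, which has dimension at most one. Since $p_2|_X$ is finite, the reduced ones form a family of dimension at most one. The same holds for the nonreduced ones, because the differential of a finite map is zero at only finitely many points.

Each of these subschemes is embedded by $p_1$, so it spans a line in $\P^a$. These lines, together with $p_1(X)$, sweep out a set of dimension at most two, and a general $\Lambda$ misses it. Then $\pi_\Lambda\times\mathrm{id}$ embeds every subscheme of length two of $X$, so it embeds $X$.
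\end{proof}

\section{A complex from the Galois closure}

In this section $X\subseteq P=\P^2\times\P^b$ is as in case (i). We write $d=d_0$ for the degree of the finite map $\pi=p_1|_X$.

Let $q:W\to\P^2$ be the normalization of $\P^2$ in a Galois closure of $\mathbb C(X)/\mathbb C(\P^2)$, and let $G$ be the Galois group. Put $\cO_W(1)=q^*\cO_{\P^2}(1)$. Since $W$ is normal and $\pi$ is finite, the $d$ embeddings of $\mathbb C(X)$ in $\mathbb C(W)$ over $\mathbb C(\P^2)$ give finite morphisms
\[
\sigma_1,\dots,\sigma_d:W\to X
\]
over $\P^2$. They are permuted by $G$. Let $\Gamma_j\subseteq W\times\P^b$ be the graph of $p_2\circ\sigma_j$, and let $I_j$ be its ideal sheaf. Set
\[
N_j=\sigma_j^*L_2,\qquad M_j=\ker(V\otimes\cO_W\to N_j).
\]

Let $Z\subseteq X$ be the preimage of a general hyperplane of $\P^b$. Then $\sum_j\sigma_j^*Z=q^*\pi_*Z$. Indeed, this is clear over the open set where $\pi$ and $q$ are \'etale, and every component of either side meets that set. Since $\pi_*Z$ has degree $d_1$, we get
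\begin{equation}\label{norm}
N_1\otimes\dots\otimes N_d\simeq\cO_W(d_1).
\end{equation}

The natural map $M_j\boxtimes\cO(-1)\to\cO_{W\times\P^b}$ has image $I_j$ and is locally given by a regular sequence. So $I_j$ has a Koszul resolution $K(j)_\bullet$ with
\[
K(j)_h=\wedge^{h+1}M_j\boxtimes\cO(-h-1),\qquad h\ge0 .
\]
Put $K_\bullet=K(1)_\bullet\otimes\dots\otimes K(d)_\bullet$. Its terms are $K_h=E_h\boxtimes\cO(-d-h)$, where
\[
E_h=\bigoplus_{\substack{a_1+\dots+a_d=d+h\\ a_j\ge1}}\wedge^{a_1}M_1\otimes\dots\otimes\wedge^{a_d}M_d .
\]
The augmentation $K_0\to\cO_{W\times\P^b}$ has image $I_1\cdots I_d$. Permuting the factors, with the usual sign rule, makes the augmented complex $G$-equivariant.

Let $\Omega=\omega_W(3)$ be the relative dualizing sheaf of $q$. We regard it as the $G$-stable sheaf of rational functions on $W$ with poles bounded by the ramification divisor, and we use the same letter for its pullback to $W\times\P^b$. Along a prime divisor of ramification index $N$, a section of $\Omega$ has a pole of order at most $N-1$, whereas an invariant function has order divisible by $N$. Hence $(q_*\Omega)^G=\cO_{\P^2}$.

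Now define a complex on $P$ by
\[
C_\bullet=\big((q\times\mathrm{id})_*(\Omega\otimes K_\bullet)\big)^G .
\]
Its terms are
\[
C_h=F_h\boxtimes\cO(-d-h),\qquad F_h=\big(q_*(\Omega\otimes E_h)\big)^G .
\]
Finite pushforward and taking invariants are exact. So we have an augmentation $\epsilon:C_0\to\cO_P$, whose image consists of the invariant sections of $\Omega\cdot I_1\cdots I_d$.

\begin{proposition}\label{complex}
The image of $\epsilon$ is contained in $\cI_X$. Furthermore:
\begin{enumerate}
\item[(a)] the complex $C_\bullet\to\cI_X\to0$ is exact outside a set of dimension at most one;
\item[(b)] the cokernel of $C_0\to\cI_X$ has finite support.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from $\Gamma_j$, the complex $K(j)_\bullet$ is a bounded locally free resolution of the structure sheaf, so it is locally homotopy equivalent to that sheaf. The preimage of $P\setminus X$ meets no $\Gamma_j$. Therefore $\Omega\otimes K_\bullet$ resolves $\Omega$ there, and $C_\bullet$ resolves $\cO_P$ on $P\setminus X$.

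Choose a curve $B\subseteq\P^2$ such that $\pi$ and $q$ are \'etale over its complement. Over $\P^2\setminus B$ we have $\Omega=\cO_W$, and the preimage of $X$ is the disjoint union of the $\Gamma_j$. There $K_\bullet$ resolves the pullback of $\cI_X$, and so $C_\bullet$ resolves $\cI_X$. In particular the image of $\epsilon$ vanishes on a dense open subset of $X$, hence lies in $\cI_X$. The augmented complex is exact outside $\pi^{-1}(B)$, which proves (a).

For (b) we must prove surjectivity over the generic point of each component of $B$. We may replace the local ring of $\P^2$ at that point by the completion of its strict henselization. This is a ring $A=\kappa[[x]]$, with $\kappa$ algebraically closed of characteristic zero. Both $X$ and $W$ are regular in codimension one, so after this base change they are disjoint unions of spectra of rings of the form $\kappa[[x^{1/m}]]$. On a component $\operatorname{Spec}\kappa[[s]]$ of $W_A$, with $s^N=x$, we have $\Omega=s^{1-N}\kappa[[s]]$. Sections of $\cI_X$ are invariant, so it suffices to show, over each such component, that
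\begin{equation}\label{incl}
\cI_X\subseteq s^{1-N}I_1\cdots I_d .
\end{equation}

We check this near a closed point $z$ of $X_A$, lying on the component $\operatorname{Spec}\kappa[[t]]$ with $t^m=x$. The $\sigma_j$ give $d$ distinct $A$-morphisms $\operatorname{Spec}\kappa[[s]]\to X_A$, and hence all of them. So exactly $m$ of the graphs pass through $z$, say $\Gamma_1,\dots,\Gamma_m$. If $m=1$, then $\cI_X\subseteq I_1$ gives \eqref{incl}.

Suppose that $m\ge2$, and take affine coordinates $z_1,\dots,z_b$ on $\P^b_\kappa$ centered at $z$. Together with $x$ they generate the maximal ideal of $\kappa[[t]]$, so one of them, say $z_1$, is a uniformizer. Thus $\kappa[[t]]=A[z_1]/(f)$ with $f$ monic of degree $m$. After subtracting suitable elements of $A[z_1]$ from $z_2,\dots,z_b$, we have near $z$
\[
\cI_X=(f(z_1),z_2,\dots,z_b),\qquad I_j=(z_1-\tau_j,z_2,\dots,z_b)\quad(j\le m),
\]
where $\tau_1,\dots,\tau_m\in\kappa[[s]]$ are the roots of $f$. Clearly $f(z_1)\in I_1\cdots I_m$. For $i\ge2$, Lagrange interpolation of the constant $1$ gives
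\[
z_i=\sum_{j=1}^m\frac{1}{f'(\tau_j)}\;z_i\prod_{\substack{j'\le m\\ j'\ne j}}(z_1-\tau_{j'}).
\]
The $j$-th summand lies in $f'(\tau_j)^{-1}I_1\cdots I_m$. The $\tau_j$ are the conjugates of a uniformizer of $\kappa[[t]]$, so all their differences have order $N/m$ in $s$. Consequently $f'(\tau_j)$ has order $N-N/m\le N-1$. This proves \eqref{incl}.
\end{proof}

\begin{proposition}\label{vanishing}
For every $h\ge0$,
\[
H^2(F_h(k))=0\ \text{ if }k\ge d_1-2,\qquad
H^1(F_h(k))=0\ \text{ if }k>d_1+\frac{d_1}{d}-3 .
\]
\end{proposition}

\begin{proof}
Put $c=k+3-d_1$. In both cases $c\ge1$. By \eqref{norm}, $F_h(k)$ is a direct summand of a sum of sheaves $q_*(\omega_W(c)\otimes E)$, where
\[
E=\bigotimes_{j=1}^d\big(\wedge^{a_j}M_j\otimes N_j\big).
\]
The Koszul complex of the surjection $V\otimes\cO_W\to N_j$ gives a presentation
\[
\wedge^{a_j+2}V\otimes N_j^{-1}\to\wedge^{a_j+1}V\otimes\cO_W\to\wedge^{a_j}M_j\otimes N_j\to0 .
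\]
Taking the tensor product of these presentations, and then tensoring with $\omega_W(c)$, we obtain an exact sequence
\[
\bigoplus_{j=1}^dV_j\otimes N_j^{-1}\otimes\omega_W(c)\xrightarrow{\ \phi\ }V_0\otimes\omega_W(c)\to\omega_W(c)\otimes E\to0
\]
for some vector spaces $V_0,\dots,V_d$. By (0.3) the middle term has no higher cohomology. Since $H^2$ is right exact on a surface, the first assertion follows.

In addition, $H^1(\omega_W(c)\otimes E)\simeq H^2(\operatorname{im}\phi)$, and this is a quotient of a sum of groups
\[
H^2(N_j^{-1}\otimes\omega_W(c))\simeq H^0(N_j(-c))^* .
\]
The intersection number of $N_j(-c)=\sigma_j^*(L_2\otimes L_1^{-c})$ with the ample bundle $\cO_W(1)$ is $\deg(\sigma_j)(d_1-cd)$. It is negative when $c>d_1/d$, and then $N_j(-c)$ has no sections.
\end{proof}

\section{Regularity bounds for surfaces}

We need a standard chase, compare \cite{GLP}.

\begin{lemma}\label{chase}
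In the setting of \S2, let $i\ge1$. If $H^{i+h}(C_h(k,l))=0$ for all $h\ge0$, then $H^i(\cI_X(k,l))=0$.
\end{lemma}

\begin{proof}
We suppress the twist. Let $Z_h$ and $B_h$ be the kernel and the image of the map leaving $C_h$, so that $B_0=\operatorname{im}\epsilon$. By Proposition \ref{complex}(b), $H^i(B_0)$ surjects onto $H^i(\cI_X)$. By hypothesis, $H^{i+h}(B_h)$ injects into $H^{i+h+1}(Z_h)$. The latter is a quotient of $H^{i+h+1}(B_{h+1})$, because $Z_h/B_{h+1}$ is supported in dimension at most one and $i+h+1\ge2$. Descending induction on $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A in case (i)]
By the K\"unneth formula, $H^{i+h}(C_h(k,l))$ is the direct sum of
\begin{gather}
H^{i+h}(F_h(k))\otimes H^0(\cO_{\P^b}(l-d-h)),\label{first}\\
H^{i+h-b}(F_h(k))\otimes H^b(\cO_{\P^b}(l-d-h)).\label{second}
\end{gather}

Take $i=1$, $k>d_1+d_1/d-3$ and $l\ge d-1$. By Proposition \ref{vanishing}, $F_h(k)$ has no higher cohomology. So \eqref{first} vanishes, and \eqref{second} vanishes unless $h=b-1$. In that case $l-d-h\ge-b$, and it vanishes as well. Lemma \ref{chase} gives $H^1(\cI_X(k,l))=0$, which implies the surjectivity.

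Now put $m=d_1+\rho-1$. Since $\rho\ge1$ and $\rho+1>d_1/d$, Proposition \ref{vanishing} yields
\[
H^p(F_h(k))=0\qquad\text{for }p\ge1,\ k\ge m-p .
\]
Take $(k,l)=(m-u,d-v)$ with $u,v\ge0$ and $i=u+v\ge1$. Then \eqref{first} vanishes because $i+h\ge u$. If the second factor of \eqref{second} is nonzero, then $v+h\ge b+1$. Hence $i+h-b\ge u+1$, and the first factor is zero. By Lemma \ref{chase}, $\cI_X$ is $(m,d)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem A in case (ii)]
By Lemma \ref{good}, a general projection maps $X$ isomorphically onto a surface $X'\subseteq\P^2\times\P^b$, without changing $L_1$ and $L_2$. This surface satisfies (i). Forms on $\P^2\times\P^b$ are in particular forms on $\P^a\times\P^b$, so the surjectivity for $X'$ gives the surjectivity for $X$.

Keep $m=d_1+\rho-1\ge1$, and let $i=u+v\ge2$. By (0.2), $\cO_{\P^2\times\P^b}$ is regular at both $(m-1,d_0)$ and $(m,d_0-1)$. Therefore $H^{i-1}(\cO_{\P^2\times\P^b}(m-u,d_0-v))=0$. Together with the regularity of $\cI_{X'}$, this gives
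\[
H^{i-1}(\cO_X(m-u,d_0-v))=0 .
\]
Since $\cO_{\P^a\times\P^b}$ is $(m,d_0)$-regular, we conclude that $H^i(\cI_X(m-u,d_0-v))=0$. For $i=1$ the same conclusion follows from the surjectivity in bidegrees $(m-1,d_0)$ and $(m,d_0-1)$.
\end{proof}

\section{Regularity bounds in higher dimension}

\begin{proof}[Proof of Theorem B]
Let $R$ be the bihomogeneous coordinate ring of $X$. For the total grading, $\widehat X=\operatorname{Spec}R$ is a cone of dimension $n+2$ and degree $D$ \cite{vdW}. If $D=1$, then $X$ is a product of linear spaces and $\cI_X$ is $(1,1)$-regular. So assume $D\ge2$. We write line bundles additively and put $H=L_1+L_2$.

Let $U\subseteq\widehat X$ be the smooth open set lying over $X$. The total space $T$ of the sum of the duals of $L_1$ and $L_2$ is a resolution of $\widehat X$, isomorphic to it over $U$. Decomposing under $(\mathbb C^*)^2$, we have
\[
H^0(T,\omega_T)=\bigoplus_{k,l\ge1}H^0(X,K_X+kL_1+lL_2).
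\]
By Kodaira vanishing, $K_X+(n+1)H$ is $0$-regular with respect to $H$, hence globally generated. In particular these forms generate $\omega_U$.

Fix $x\in X$ and a point $\hat x\in U$ above it. A general linear projection maps $\widehat X$ finitely and birationally onto a hypersurface $\{F=0\}\subseteq\mathbb A^{n+3}$ of degree $D$, and is an isomorphism over a neighborhood of the image of $\hat x$. The dualizing sheaf of this hypersurface is generated by the residue $\eta_F$ of $dw_1\wedge\dots\wedge dw_{n+3}/F$, and it contains the direct image of $\omega_T$. Thus $\delta=\eta_F^{-1}$ satisfies
\[
\delta\cdot H^0(T,\omega_T)\subseteq R .
\]
It follows that $\delta$ is a regular section of $\omega_U^{-1}$. It is nonzero at $\hat x$ and has total degree $D-n-3$. So one of its bihomogeneous components
\[
\delta'\in H^0(\mu_1L_1+\mu_2L_2-K_X),\qquad \mu_1+\mu_2=D-n-3,
\]
is nonzero at $x$. Since $R$ is bigraded, $\delta'\cdot H^0(T,\omega_T)\subseteq R$ as well.

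Choose $\eta\in H^0(K_X+(n+1)H)$ nonzero at $x$. Then $\delta'\eta$ is a nonzero element of $R$, so $\mu_1,\mu_2\ge-n-1$ and therefore $\mu_1,\mu_2\le D-2$. After multiplying $\delta'$ by a monomial that is nonzero at $x$, we may assume that $\mu_1=\mu_2=D-2$. As $x$ was arbitrary, $(D-2)H-K_X$ is globally generated, and Kodaira vanishing gives
\begin{equation}\label{kod}
H^i(\cO_X(k,l))=0\qquad\text{for }i>0\text{ and }k,l\ge D-1 .
\end{equation}

Put $e=D+n-1$. The sections $\delta'\eta\in H^0(eH)$ obtained in this way have no common zero, and they multiply $H^0(\cO_X(k,l))$ into $R$ for all $k,l\ge0$. Choose $n+1$ linear combinations of them without common zero. Their Koszul complex and \eqref{kod} show that
\[
H^0(\cO_X(k-e,l-e))^{\oplus(n+1)}\to H^0(\cO_X(k,l))
\]
is surjective for $k,l\ge(n+1)e+D-1$. Hence $H^0(\cO_X(k,l))=R_{k,l}$ in this range. For $m=(n+2)e$ the range contains $(m-1,m)$ and $(m,m-1)$, which gives the required vanishing of $H^1$. Since $m-n-1\ge D-1$, the higher vanishings follow from \eqref{kod} and (0.2).
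\end{proof}

\section{Examples}

The first example shows that the region in Theorem A can be the whole of $\reg(X)$.

\begin{example}
Fix $d,\rho\ge1$. Let $Y\subseteq\P^3$ be a smooth surface of degree $d$ containing neither $[0:0:1:0]$ nor $[0:0:0:1]$. Let $X_0\subseteq\P^2\times\P^2$ be its image under
\[
[u_0:u_1:x:y]\mapsto\big([u_0:u_1:x],\,[u_0:u_1:y]\big).
\]
This map sends the points of $Y$ on the line $u_0=u_1=0$ to a single point $o$, and is an isomorphism over $X_0\setminus\{o\}$. Both projections of $X_0$ are finite, and $d_0=d_1=d$.

A general fiber of $p_2|_{X_0}$ consists of $d$ collinear points, which do not impose independent conditions on forms of degree $d-2$. So the map
\[
H^0(\cO_{\P^2}(d-2))\otimes\cO_{\P^2}\to p_{2*}\cO_{X_0}(d-2,0)
\]
is not surjective. Hence
\begin{equation}\label{nonzero}
H^1(\cI_{X_0}(d-2,l))\ne0\qquad\text{for }l\gg0 .
\end{equation}

Choose general coordinates on the first factor, let $g:\P^2\to\P^2$ raise them to the $\rho$-th power, and put $X=(g\times\mathrm{id})^{-1}(X_0)$. The coordinate triangle pulls back to a simple normal crossing divisor on $X_0$ that avoids $o$. Therefore $X$ is reduced and irreducible, and it is smooth outside the finitely many points above $o$. It satisfies (i), with $d_0=d$ and $d_1=\rho d$.

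Take $k=\rho(d-2)+3(\rho-1)=d_1+\rho-3$. The $(\rho-1)$-st power of the product of the three coordinates gives a direct summand $\cO(d-2)$ of $g_*\cO(k)$. Since $g$ is flat, the projection formula and \eqref{nonzero} give $H^1(\cI_X(k,l))\ne0$ for $l\gg0$. By (0.2), no point of $\reg(X)$ has first coordinate smaller than $d_1+\rho-1$.

A general fiber of $p_1|_X$ also consists of $d$ collinear points, so $H^1(\cI_X(k',d-2))\ne0$ for $k'\gg0$. Thus no point of $\reg(X)$ has second coordinate smaller than $d$. Together with Theorem A, this gives
\[
\reg(X)=(d_1+\rho-1,\,d_0)+\mathbb N^2 .
\]
\end{example}

The term $d_1/d_0$ is also needed for smooth surfaces with finite birational projections.

\begin{example}
For $e\ge3$, let $X\subseteq\P^2\times\P^3$ be the graph of the finite morphism
\[
[x:y:z]\mapsto[x^e:y^e:z^e:x^{e-1}(y+z)].
\]
This morphism is birational onto its image. Indeed, in the chart $x=1$, no nontrivial element of the Galois group of $\mathbb C(y,z)/\mathbb C(y^e,z^e)$ fixes $y+z$. Here $d_0=1$ and $d_1=e$, so Theorem A gives $(2e-1,1)\in\reg(X)$.

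Forms of bidegree $(2e-4,1)$ restrict to elements of degree $3e-4$ of the ideal $(x^{e-1},y^e,z^e)$, and $x^{e-2}y^{e-1}z^{e-1}$ is not one of them. Hence $H^1(\cI_X(2e-4,1))\ne0$ and $(2e-3,1)\notin\reg(X)$. In particular $\cI_X$ is not $(d_1,d_0)$-regular.
\end{example}

\end{document}
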